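\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{obs}{Observation}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\ncsp}{\ensuremath{\mathsf{\#CSP}}}
\newcommand{\nhom}{\ensuremath{\mathsf{\#Hom}}}
\newcommand{\nbis}{\ensuremath{\mathsf{\#BIS}}}
\newcommand{\nsat}{\ensuremath{\mathsf{\#SAT}}}
\newcommand{\apred}{\leq_{\mathrm{AP}}}
\newcommand{\apequ}{\equiv_{\mathrm{AP}}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\poly}{\mathrm{poly}}

\title{The complexity of sampling versus approximate counting\\ for \ncsp\ and $H$-colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
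We separate sampling from approximate counting for constraint satisfaction over a fixed language. For every total search problem with unique witnesses, such as factoring, we construct a language $\Gamma$ for which $\ncsp(\Gamma)$ has an FPRAS, while any approximate sampler solves the search problem. We also construct an unweighted graph $H$ for which approximately counting $H$-colourings is equivalent to \nbis, while sampling them solves the search problem. Thus sampling $H$-colourings does not reduce to approximately counting them, unless factoring reduces to \nbis.
\end{abstract}

\section{Introduction}\label{sec:intro}

Approximate counting and almost uniform sampling are equivalent for self-reducible problems~\cite{JVV}. This covers any constraint language that can fix a variable to any given value, but it covers neither general \ncsp\ nor $H$-colouring. Dyer, Goldberg and Jerrum~\cite{DGJ04} proved that a fully polynomial sampler for $H$-colourings gives an approximate counting algorithm, and left the converse open. They also showed, under a standard assumption, that the converse fails for some problem in $\mathsf{\#P}$. For graphs $H$ without trivial components, Goldberg, Kelk and Paterson~\cite{GKP} proved that sampling is \nbis-hard, and Galanis, Goldberg and Jerrum~\cite{GGJ} proved the same for counting. The latter paper asks whether there is a graph $H$ for which approximate counting is substantially easier than approximate sampling, and offers its theorem as evidence that there is none. We know of no earlier separation, for any fixed graph or language, that applies to samplers with inverse-polynomial error.

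Here we give such separations, even for samplers with constant error. If factoring is hard, then some finite set of binary relations has an FPRAS but no approximate sampler. If factoring does not reduce to \nbis, then the question of~\cite{GGJ} has a positive answer. In both statements, factoring can be replaced by any total search problem with unique witnesses. Some hypothesis about \nbis\ is unavoidable in the second; see Remark~\ref{rem:necessary}.

Our starting point is the reduction of Bulatov, Dyer, Goldberg, Jalsenius, Jerrum and Richerby~\cite{BDGJJR}, which replaces rational weights by multiplicities and preserves approximation. It allows us to tune two parts of an unweighted domain so that their contributions are exactly equal on certain instances. One part stores a secret-shared witness. The other is easy to count, and outweighs the first by a factor exponential in the number of defects in the instance. Hence a count with relative error $\epsilon$ is sensitive to the witness only on instances with $O(\log(1/\epsilon))$ defects. We show that these defects expose few shares, whereas a sample exposes all of them. That an easy component can swamp a hard one was observed in~\cite{GKP}. Our sharing of the witness follows the ideas of private circuits~\cite{ISW} and zero-knowledge PCPs~\cite{KPT}.

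The rest of this section fixes the definitions and recalls the reduction from~\cite{BDGJJR}. Section~\ref{sec:hidden} encodes a witness so that small parts of the encoding can be sampled without knowing it. Section~\ref{sec:typed} contains the main construction, a weighted problem on graphs whose vertices have types. Section~\ref{sec:csp} deduces the separation for \ncsp. Finally, Section~\ref{sec:graph} removes the types, and so gives the separation for $H$-colourings.

\subsection{Counting and sampling}\label{sec:defs}

Write $[k]=\{1,\ldots,k\}$. For a finite set $\Gamma$ of relations on a finite domain, $\ncsp(\Gamma)$ asks for the number $Z_\Gamma(I)$ of solutions of an instance $I$ with constraints from $\Gamma$. For an undirected graph $H$, possibly with loops, an \emph{$H$-colouring} of a simple graph $G$ is a homomorphism from $G$ to $H$. The problem of counting these is $\nhom(H)$. A connected graph is \emph{trivial} if it is complete with all loops present, or complete bipartite with no loops. The problem \nbis\ is to count the independent sets of a bipartite graph.

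An \emph{FPRAS} computes a count with relative error $\epsilon$, with probability at least $3/4$, in time polynomial in the input size and $1/\epsilon$. We write $\apred$ and $\apequ$ for approximation-preserving reducibility and equivalence~\cite{DGGJ}. A \emph{sampler} takes a satisfiable instance and returns an output whose distribution is within total variation distance $1/4$ of the uniform distribution on solutions. This is weaker than the usual definitions, so our lower bounds apply to those too.

A \emph{total unique search problem} $\Pi$ is given by a polynomial $p$ and a polynomial-time predicate $V$ such that, for every string $x$, exactly one $w\in\{0,1\}^{p(|x|)}$ satisfies $V(x,w)$. The task is to compute this \emph{witness} $w(x)$. Factoring is an example: the witness is the sorted and padded list of prime factors, and can be checked using~\cite{AKS}. Inverting a polynomial-time length-preserving permutation is another. We say that $\Pi$ \emph{reduces to sampling} for a problem if a randomised polynomial-time algorithm, given any sampler for that problem as an oracle, computes $w(x)$ with probability at least $3/4$. Throughout, $\Pi$ is a fixed total unique search problem.

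\subsection{Vertex weights}\label{sec:weights}

Let $\CB$ be a finite set of binary relations on a domain $\mathcal D$, and let $\lambda$ assign a positive rational weight to each element of $\mathcal D$. A solution $\sigma$ of an instance $I$ has weight $\prod_v\lambda(\sigma(v))$, and $Z_{\CB;\lambda}(I)$ is the total weight of the solutions. Let $c$ be a common denominator of the weights. Replace each $a\in\mathcal D$ by $c\lambda(a)$ copies, and relate two copies whenever their originals are related. Call the resulting language $\Gamma$. This is the construction of \cite[Theorem~5]{BDGJJR}.

\begin{lem}\label{lem:weights}
If $I$ has $n$ variables, then $Z_\Gamma(I)=c^nZ_{\CB;\lambda}(I)$. Replacing copies by originals in a uniformly random solution gives a solution with probability proportional to its weight.
\end{lem}
\begin{proof}
Each solution $\sigma$ arises from exactly $\prod_v c\lambda(\sigma(v))$ solutions over $\Gamma$.
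\end{proof}

If $\CB$ consists of one symmetric relation, then $\Gamma$ is an undirected graph.

\section{Hiding a witness}\label{sec:hidden}

Given $x$, let $\ell=|w(x)|$. Take a circuit of NAND gates for $V(x,\cdot)$, with an unknown $u_a$ for each input and each gate. The gates, and the condition that the output is $1$, give equations of degree at most two over $\mathbb F_2$. These have exactly one solution, and it contains $w(x)$.

Let $L=2\ell+1$, and substitute $u_a=u_{a,1}+\cdots+u_{a,L}$, where the $u_{a,j}$ are new variables called \emph{shares}. Each equation becomes $z_1+\cdots+z_g=0$, where each $z_i$ is a product of at most two shares. Replace it by a \emph{grid} of new variables $r_{i,j}$ and $c_{i,j}$, subject to
\begin{equation}\label{eq:grid}
 r_{i,0}=z_i,\qquad r_{i,L}=c_{0,j}=c_{g,j}=0,\qquad
 r_{i,j-1}+r_{i,j}+c_{i-1,j}+c_{i,j}=0\qquad(i\in[g],\ j\in[L]).
\end{equation}
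Call the resulting system $\Phi_x$. It can be constructed in polynomial time, and each constraint has at most four variables. Its \emph{coins} are the shares $u_{a,j}$ with $j<L$ and, in each grid, the variables $r_{i,j}$ with $i<g$ and $0<j<L$.

\begin{lem}\label{lem:hidden}
Every assignment to the coins extends to exactly one solution of $\Phi_x$, and $w(x)$ can be computed in polynomial time from any solution. Given $x$ and a set $S$ of variables, the restriction to $S$ of a uniformly random solution can be sampled in time $2^{|S|}\poly(|x|)$.
\end{lem}
\begin{proof}
Summing the equations of a grid gives $z_1+\cdots+z_g=0$. Conversely, suppose that this holds, and fix the coins of the grid. The equations with $i<g$ determine all the $c_{i,j}$. Those with $i=g$ then determine the $r_{g,j}$, and give $r_{g,L}=\sum_i z_i=0$ as required. So the sums $u_a$ must form the unique solution of the original equations. This determines each $u_{a,L}$ from the coins, and the first assertion follows.

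If $|S|>\ell$, find $w(x)$ by exhaustive search and generate a whole random solution. Otherwise, choose $j^*\in[L]$ such that $S$ contains no variable $c_{i,j^*}$. Given shares with the correct sums, one solution of~\eqref{eq:grid} is
\[
 r_{i,j}=z_i\quad(j<j^*),\qquad c_{i,j^*}=z_1+\cdots+z_i,
\]
with all other variables zero. A uniformly random solution is obtained by adding a uniformly random solution of the homogeneous system, independently in each grid. The homogeneous solutions can be generated without knowing the shares. Apart from this term, each variable in $S$ depends on at most two shares. Altogether at most $2\ell<L$ shares are needed, so they do not include all the shares of any $u_a$. Hence they are independent uniform bits, and can also be generated without knowing $w(x)$.
\end{proof}

We next lay out $\Phi_x$ on a torus, with one column for each variable and one row for each constraint. Repeating variables if necessary, we regard each constraint as having exactly four arguments.

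Let $\mathcal M$ be a deterministic polynomial-time one-tape Turing machine that behaves as follows on input $x$. It computes $\Phi_x$, and associates its $a$th variable with the $a$th tape square. It then considers the constraints in turn. For each, it arranges that exactly one square bears the tag $i$, for each $i\in[4]$, namely the square of the $i$th argument. It then spends one step in a \emph{special} state that names the relation. At the end it records, on the square of each variable, that the square is \emph{used} and whether the variable is a coin. It then idles in a final state.

Take the standard encoding of computations by \emph{tiles} with horizontal and vertical compatibility relations (see, for example,~\cite{Rob}), in which successive rows are successive configurations. We add the following finite tracks.
\begin{enumerate}
\item[(a)] A \emph{first-column} flag is constant along columns, and a \emph{first-row} flag is constant along rows. The flags cut a tiling of the plane into \emph{blocks}, and the computation is confined to each block. The bottom row of a block holds an initial configuration. The top row is flagged as such, and the machine must be in its final state there.
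\item[(b)] A diagonal signal from the bottom left corner must end at the top right corner. Thus every finite block is square.
\item[(c)] Within a block, each row carries the name of the special state in that row, if any. This is checked at the head.
\item[(d)] Within a block, each column carries the final record on its tape square. This is checked in the top row.
\end{enumerate}
So each finite block is the tableau of a complete run of $\mathcal M$ on some input $x$, which can be read from it. Identifying its opposite sides gives a torus, which we call a \emph{board} for $x$. Given $x$, we can construct in polynomial time a board whose side is divisible by three.

A \emph{value} is a pair $(\beta,\gamma)\in\{0,1\}\times\{0,1\}^4$, so there are $32$ values. Each tile \emph{allows} the values that satisfy the following conditions. In an unused column, $\beta=0$. In a row with no special state, $\gamma=0$. In a row naming the relation $R$, we have $\gamma\in R$, and $\gamma_i=\beta$ for each tag $i$ on the tile. A \emph{coin tile} is a top-row tile in the column of a coin. It allows just the two values $(0,0)$ and $(1,0)$. A \emph{filling} of a board gives each tile an allowed value, so that $\beta$ is constant on each column and $\gamma$ is constant on each row. We call rows and columns \emph{lines}, and call these constants the values of the lines. The following is immediate from the construction.

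\begin{obs}\label{obs:board}
The fillings of a board for $x$ correspond bijectively to the solutions of $\Phi_x$. The value of each line is a known function of at most four variables. There is exactly one coin tile for each coin, and it lies in the column of that coin.
\end{obs}

\section{Reduction to typed graphs}\label{sec:typed}

\begin{defn}
A \emph{scheme} consists of a finite set $T$ of \emph{types} and the following data. Each type $t$ has a finite set $\Lambda_t$ of \emph{labels}, a positive rational weight $\lambda_t$, and a family $\J_t$ of subsets of $T$, called its \emph{requirements}. Each pair of types has a relation $R_{tt'}\subseteq\Lambda_t\times\Lambda_{t'}$, where $R_{t't}$ is the converse of $R_{tt'}$ and $R_{tt}=\emptyset$.
\end{defn}

A \emph{typed graph} is a simple graph $G$ with a type $t(v)$ for each vertex $v$. A \emph{labelling} gives each $v$ a label in $\Lambda_{t(v)}$, so that the labels on each edge satisfy the corresponding relation. Let $W(G)$ be the number of labellings multiplied by $\prod_v\lambda_{t(v)}$. A requirement $J\in\J_{t(v)}$ is \emph{unmet} at $v$ if no neighbour of $v$ has its type in $J$. Let $m(G)$ be the number of such pairs $(v,J)$. For an integer $\mu\geq2$, let
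\[
 \rho_\mu(G)\ =\ W(G)\,\mu^{-m(G)}.
\]
We will construct a scheme for which $\rho_\mu$ is at most one and is easy to estimate, although finding a labelling may reveal $w(x)$. The intended graphs have a \emph{node} for each tile of a board. Each node has its own copy of the whole board, whose vertices are called \emph{cells}.

A \emph{position} is an element of $\ints_3^2$. Two positions are \emph{adjacent} if they differ by $\pm(1,0)$ or $\pm(0,1)$. A \emph{face} is a set of positions $p+\{0,1\}^2$. There are three kinds of type.
\begin{enumerate}
\item[(a)] A \emph{node} type consists of a position and a tile.
\item[(b)] A \emph{cell} type consists of a position, a tile, a column mark and a row mark. The marks lie in $\{-,0,+\}$, and the cell is \emph{pointed} if both are $0$.
\item[(c)] There is a single \emph{hub} type.
\end{enumerate}
A hub is \emph{compatible} with every cell, and a node is compatible with the cells that have its position and tile. A cell at $p$ is compatible with a cell at $p+(1,0)$ if their tiles are horizontally compatible, their row marks agree, and their column marks $a,a'$ satisfy
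\begin{equation}\label{eq:marks}
\begin{cases}
 a\neq-\ \text{ and }\ a'\neq+, & \text{if the second tile has the first-column flag;}\\
 (a,a')\in\{(-,-),(-,0),(0,+),(+,+)\}, & \text{otherwise.}
\end{cases}
\end{equation}
Compatibility with a cell at $p+(0,1)$ is defined likewise, interchanging rows and columns. No other types are compatible. Incompatible types will have the empty relation so, until Theorem~\ref{thm:scheme}, we assume that every edge of $G$ joins compatible types.

A cell requires a neighbouring node, a neighbouring hub, and a neighbouring cell at each of the four adjacent positions. A node requires a neighbouring pointed cell, and so does a hub.

A \emph{filling} of $G$ gives each node and cell a value allowed by its tile, subject to three conditions. Adjacent nodes and cells have the same value, horizontally adjacent cells have the same $\gamma$, and vertically adjacent cells have the same $\beta$. A \emph{coin node} is a node with a coin tile. Let $N(G)$ be the number of fillings, multiplied by $1/2$ for each coin node.

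A \emph{rule} is a pair $J_0\subseteq J$ of sets of types. Its \emph{components} are the connected components of the subgraph induced by the vertices with types in $J$. Its \emph{roots} are the vertices with types in $J_0$. The intention is that each component has exactly one root. We use the following rules, and write $r$ for their number.
\begin{enumerate}
\item[(i)] \emph{Face rules}. For each face and each position $p$ in it, $J$ consists of the cells in the face, and $J_0$ of the cells at $p$.
\item[(ii)] \emph{The hub rule}. Here $J$ consists of all cells and hubs, and $J_0$ of the pointed cells.
\item[(iii)] \emph{Edge rules}. For each ordered pair $p,p'$ of adjacent positions, $J$ consists of the cells and nodes at $p$ or $p'$, and $J_0$ of the nodes at $p$.
\end{enumerate}
In each case, we can walk from any vertex of a component to a root by following requirements. This gives the following.

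\begin{obs}\label{obs:root}
A component with no root contains a vertex with an unmet requirement. Thus there are at most $r\,m(G)$ such components.
\end{obs}

Let $e(G)$ be the sum, over all rules and all components that have a root, of the number of roots minus one. The number of \emph{defects} of $G$ is $d=m(G)+e(G)$. In the rest of this section, the constants in $O(d)$ are absolute.

A component is \emph{faulty} if it contains an unmet requirement or more than one root. The edge rules for $p,p'$ and $p',p$ have the same components, and we regard such a component as faulty if it is faulty for either rule. There are $O(d)$ faulty components, and they contain $O(d)$ roots in total.

A \emph{layer} is a connected component of the subgraph induced by the cells. It is \emph{sound} if none of its cells lies in a faulty component of a face rule or of the hub rule.

\begin{lem}\label{lem:sound}
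A sound layer that contains a pointed cell is a board.
\end{lem}
\begin{proof}
Each face component in the layer has exactly one cell at each of its four positions, and all requirements are met, so it is a $4$-cycle. Hence each cell $c$ at $p$ has a unique neighbouring cell $Xc$ at $p+(1,0)$, and a unique neighbouring cell $Yc$ at $p+(0,1)$. Moreover, $X$ and $Y$ are commuting permutations. By the hub rule, the layer has only one pointed cell, say $c_0$.

The map $(a,b)\mapsto X^aY^bc_0$ gives a doubly periodic tiling of $\ints^2$. Column marks depend only on $a$, and row marks only on $b$. The column mark $0$ recurs periodically. So, by~\eqref{eq:marks}, first-column flags recur, and there is exactly one column marked $0$ from each flag up to the next. The same holds for rows. The preimage of $c_0$ is the lattice of periods, and it is also the product of the sets of columns and rows marked $0$. It is therefore $h\ints\times h'\ints$ for some $h,h'$, with one flag per period in each direction. So the layer is a single block with its opposite sides identified.
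\end{proof}

A node is \emph{regular} if it lies in no faulty component of an edge rule. It is \emph{certified} if it is adjacent to a pointed cell in a sound layer. An \emph{orphan} is a cell that is adjacent to no node. Let $U$ consist of the orphans, together with the nodes that are not both regular and certified. Note that a cell adjacent to a regular node is adjacent to no other node, since both would be roots of one component.

\begin{lem}\label{lem:bound}
$|U|=O(d)$ and $N(G)\leq32^{|U|}$.
\end{lem}
\begin{proof}
There are at most $m(G)$ orphans. Each node in a component of an edge rule is a root of that rule or of its reverse, so there are $O(d)$ irregular nodes. The faulty components of the hub rule contain $O(d)$ pointed cells. Any other unsound layer contains a faulty face component and at most one pointed cell. So the unsound layers contain $O(d)$ pointed cells in total. A regular node that is not certified is adjacent to one of these, and distinct regular nodes are adjacent to distinct cells. Thus $|U|=O(d)$.

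Now let $u$ be a certified node. Its sound layer is a board, and each cell of the board is adjacent to a node. A filling of $G$ restricts to a filling of this board. By Lemma~\ref{lem:hidden} and Observation~\ref{obs:board}, that filling is determined by its values at coin tiles, and these are values of coin nodes. Hence a filling of $G$ is determined by its values on $U$ and on the coin nodes. Each coin node has two possible values and contributes a factor $1/2$.
\end{proof}

The next lemma is the heart of the proof. Observe that its algorithm has no access to witnesses.

\begin{lem}\label{lem:estimate}
In time $2^{O(d)}\poly(|G|)$, we can generate a random variable in $[0,2^{O(d)}]$ whose expectation is $N(G)$.
\end{lem}
\begin{proof}
Let $u\notin U$ be a node at $p$, and let $p'$ be adjacent to $p$. The component of $u$ in the edge rule for $p,p'$ contains exactly one other node, and no orphan. Taking the four choices of $p'$, we obtain nodes $Xu$, $X^{-1}u$, $Yu$, $Y^{-1}u$, which we call the \emph{grid neighbours} of $u$. If a cell $c$ is adjacent to $u$, then every cell adjacent to $c$ is adjacent to the corresponding grid neighbour, and to no other node.

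Each cell that is not an orphan merely copies the value of a node. After eliminating these cells, the conditions on a filling are of two kinds. Some involve only members of $U$. The others say that each node $u\notin U$ has an allowed value, has the same $\gamma$ as $X^{\pm1}u$, and has the same $\beta$ as $Y^{\pm1}u$.

Divide the nodes outside $U$ into \emph{pieces}, the connected components under the grid-neighbour relation. For a piece $K$, let $b(K)$ be the number of pairs consisting of a node of $K$ and a grid neighbour in $U$. Each node of $U$ lies in four edge components, so $\sum_Kb(K)\leq4|U|$. We have
\begin{equation}\label{eq:split}
 N(G)\ =\ 2^{-\kappa(U)}\sum_\alpha\ \prod_KN_K(\alpha)\,.
\end{equation}
Here $\kappa(\cdot)$ counts coin tiles on nodes, and $\alpha$ ranges over the assignments to $U$ that satisfy the conditions of the first kind. The factor $N_K(\alpha)$ is $2^{-\kappa(K)}$ times the number of ways of filling $K$ consistently with $\alpha$. There are at most $32^{|U|}$ terms.

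Fix $\alpha$ and $K$, and let $b=b(K)$. The horizontal edges of $K$ form paths and cycles, which we call its \emph{open} and \emph{closed} rows. Similarly, the vertical edges form open and closed columns. Each open line accounts for two of the pairs counted by $b$, and $\alpha$ determines its value.

\smallskip
\emph{Case 1: $K$ has at most $b$ closed lines.} Trying all values for the closed lines, we compute $N_K(\alpha)\leq16^b$ exactly, in time $16^b\poly(|G|)$.

\smallskip
\emph{Case 2: $K$ has more than $b$ closed lines.} Take a node of $K$ and a pointed cell $c_0$ that certifies it. Let $F$ be the layer of $c_0$. This is a board for some $x$, with side $h$, say. For each cell $c$ of $F$, choose an adjacent node $\pi(c)$. Let $\widetilde K$ be the connected component of $c_0$ in $F\setminus\pi^{-1}(U)$. On $\widetilde K$, the map $\pi$ preserves tiles and commutes with $X^{\pm1}$ and $Y^{\pm1}$. So it is a covering map from $\widetilde K$ onto $K$, and every node of $K$ has the same number of preimages in $\widetilde K$. We claim that this number is one.

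Suppose that $u$ lies on a closed column of $K$, and let $c\in\widetilde K$ be a preimage. The whole column of $F$ through $c$ lies in $\widetilde K$. The row number of $c$ is the least $i\geq0$ such that $Y^{-i}u$ has the first-row flag, so it depends only on $u$. Thus the closed column has $h$ nodes, with distinct row numbers. These nodes lie in distinct rows of $K$, since a horizontal path in $K$ lifts to a horizontal path in $F$. If $K$ had no closed row, we would therefore have $b\geq2h$. But each closed column of $K$ is the image of a column of $F$, so $K$ would have at most $h\leq b$ closed lines. This is a contradiction. By symmetry, $K$ has both a closed row and a closed column.

It follows that $\widetilde K$ contains a whole row and a whole column of $F$. Let $u$ be the image of the cell where these cross. It lies on a closed row and a closed column, so it determines both coordinates of its preimage. This proves the claim, and we may identify $K$ with $\widetilde K$.

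Call a line of $F$ \emph{broken} if it is not contained in $\widetilde K$. Every line of $F$ meets $\widetilde K$, since it crosses the whole row or the whole column. So each broken line contains an open line of $K$, and also a cell of $\pi^{-1}(U)$. In particular, there are at most $b/2$ broken lines. Each cell outside $\widetilde K$ lies on both a broken row and a broken column.

A filling of $G$ that extends $\alpha$ restricts to a filling of $F$. For such a filling to exist, all the cells of $\pi^{-1}(U)$ on a broken line must therefore prescribe the same value for that line. Also, the resulting values at the cells outside $\widetilde K$ must be allowed by their tiles. We check these two conditions. If either fails, the term for $\alpha$ in~\eqref{eq:split} is zero, and we discard it.

Otherwise, the ways of filling $K$ consistently with $\alpha$ correspond bijectively to the fillings of $F$ that give the prescribed values to the broken lines. Indeed, such a filling of $F$ restricts to $K$. Conversely, each open line of $K$ ends next to a cell of $\pi^{-1}(U)$, so it has the prescribed value, and the prescribed values fill the remainder of $F$. Let $j$ be the number of coin tiles of $F$ outside $\widetilde K$. These lie in distinct broken columns, so $j\leq b/2$. Since $F$ has $2^{\kappa(K)+j}$ fillings,
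\[
 N_K(\alpha)\ =\ 2^{j}\,\Pr\big[\text{a uniform filling of $F$ has the prescribed values on the broken lines}\big]\,.
\]
By Observation~\ref{obs:board}, this event depends on at most $2b$ variables of $\Phi_x$. Sample these variables by Lemma~\ref{lem:hidden}, and return $2^j$ if the event holds and $0$ otherwise. This is an unbiased estimate of $N_K(\alpha)$, and it is at most $16^b$.

\smallskip
Now substitute the exact values and independent estimates into~\eqref{eq:split}. The result has expectation $N(G)$, and is at most $32^{|U|}16^{4|U|}$. The bounds on its size and on the running time follow from Lemma~\ref{lem:bound}.
\end{proof}

\begin{thm}\label{thm:scheme}
There is a scheme, and an integer $\mu_0$, such that the following hold for every integer $\mu\geq\mu_0$.
\begin{enumerate}
\item[(a)] $0\leq\rho_\mu(G)\leq1$ for every typed graph $G$.
\item[(b)] $\rho_\mu(G)$ can be estimated with additive error $\epsilon$, with probability at least $3/4$, in time $\poly(|G|,1/\epsilon)$.
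\item[(c)] Given $x$, we can construct in polynomial time a connected typed graph $G_x$ with $m(G_x)=0$ and $W(G_x)=1$. From any labelling of $G_x$, we can compute $w(x)$ in polynomial time.
\end{enumerate}
\end{thm}
\begin{proof}
Choose an integer $C$ such that $|U|\leq Cd$ always holds, and let $\delta=2\cdot32^C$ and $\mu_0=\delta^{r+1}$. We use the types and requirements defined above. A label consists of an allowed value (for nodes and cells), together with a \emph{colour} in $[\delta]$ for each rule $(J_0,J)$ such that $J$ contains the type. Incompatible types have the empty relation. For compatible types, the values must satisfy the conditions on fillings, and the colours must agree for each rule that the two types share. The weight of a type has a factor $1/\delta$ for each rule of which it is a root, and a further factor $1/2$ if it is a coin node.

If some edge joins incompatible types, then $W(G)=0$. Otherwise, the colours are constant on components and independent of the values. So a component with $j$ roots contributes $\delta^{1-j}$. If $f$ components have no root, then Observation~\ref{obs:root} gives
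\[
 \rho_\mu(G)\ =\ \theta\,N(G),\qquad\text{where}\quad
 \theta\ =\ \delta^{f-e(G)}\mu^{-m(G)}\ \leq\ \delta^{-d}\,.
\]
By Lemma~\ref{lem:bound}, $\rho_\mu(G)\leq32^{Cd}\delta^{-d}=2^{-d}$, which proves~(a).

For~(b), note that $d$ and $\theta$ can be computed in polynomial time. If $2^{-d}\leq\epsilon$, return $0$. Otherwise $2^{O(d)}=\poly(1/\epsilon)$, and we return $\theta$ times the mean of $2^{O(d)}/\epsilon^2$ independent estimates from Lemma~\ref{lem:estimate}. Chebyshev's inequality gives the required accuracy.

For~(c), construct a board $F$ for $x$ whose side is divisible by three, and take positions to be coordinates modulo three. Create a node for each site of $F$. For each site $v$, create also a copy of $F$ made of cells, with a hub adjacent to all of them. In this copy, mark each row and column $-$, $0$ or $+$ according as it comes before, passes through, or comes after $v$. Join every cell to the node for its site. The resulting graph $G_x$ is connected, all its requirements are met, and every component of every rule has exactly one root. So $W(G_x)=N(G_x)$. Its fillings correspond to those of $F$, so $N(G_x)=1$ and each labelling gives $w(x)$, by Lemma~\ref{lem:hidden} and Observation~\ref{obs:board}.
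\end{proof}

\section{Separation for \ncsp}\label{sec:csp}

Fix the scheme of Theorem~\ref{thm:scheme}, and let $\mu=\mu_0$. We define a weighted domain with two parts, $A$ and $B$. For each type $t$, the part $A$ has an element $(t,a)$ of weight $\lambda_t$ for each $a\in\Lambda_t$. The part $B$ has an element $(t,\mathcal S)$ of weight $(\mu-1)^{|\mathcal S|}$ for each $\mathcal S\subseteq\J_t$. This element asserts that the requirements in $\mathcal S$ are unmet. For distinct types $t,t'$, let $E_{tt'}$ consist of
\begin{enumerate}
\item[(i)] the pairs $\big((t,a),(t',a')\big)$ from $A$ with $(a,a')\in R_{tt'}$; and
\item[(ii)] the pairs $\big((t,\mathcal S),(t',\mathcal S')\big)$ from $B$ with $t'\notin\bigcup\mathcal S$ and $t\notin\bigcup\mathcal S'$.
\end{enumerate}
Let $\CB$ be the set of these relations, let $\lambda$ denote the weights, and let $\Gamma$ be the unweighted language of Lemma~\ref{lem:weights}.

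\begin{thm}\label{thm:csp}
For every total unique search problem $\Pi$, there is a finite set $\Gamma$ of binary relations such that $\ncsp(\Gamma)$ has an FPRAS and $\Pi$ reduces to sampling for $\Gamma$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:weights}, we may work with $\CB$ and $\lambda$. The partition function is a product over the connected components of the instance, and an unconstrained variable contributes a known constant. So it suffices to approximate $Z_{\CB;\lambda}(I)$ for a connected instance $I$ with at least one constraint.

Each constraint prescribes types for its variables. If two prescriptions conflict, then $Z_{\CB;\lambda}(I)=0$. Otherwise $I$ is a typed graph $G$, and each solution lies wholly in $A$ or wholly in $B$. The solutions in $A$ have total weight $W(G)$. In $B$, each variable independently chooses a set of its unmet requirements, so each unmet requirement contributes a factor $1+(\mu-1)$. Hence
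\begin{equation}\label{eq:tie}
 Z_{\CB;\lambda}(I)\ =\ W(G)+\mu^{m(G)}\ =\ \mu^{m(G)}\big(1+\rho_\mu(G)\big)\,.
\end{equation}
An additive approximation to $\rho_\mu(G)$ gives a relative approximation to this, so Theorem~\ref{thm:scheme}(b) gives the FPRAS.

For the instance $G_x$, both parts have weight $1$. So a sampler returns a solution in $A$ with probability at least $1/2-1/4$, and such a solution contains a labelling of $G_x$. Repeating a constant number of times gives $w(x)$ with probability at least $3/4$.
\end{proof}

\begin{cor}\label{cor:csp}
Unless integers can be factored in randomised polynomial time, there is a finite constraint language that has an FPRAS but no polynomial-time sampler.
\end{cor}

\section{Reduction to a single graph}\label{sec:graph}

An instance of $\nhom(H)$ carries no types, so the colouring must choose them. We will give $H$ an easy part, from which a random choice of types can be drawn using an oracle for \nbis. We then show that the hard part is no heavier for any choice of types. Finally, we give gadgets that force a desired choice.

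List the subsets of $T$ as $J_1,\ldots,J_k$, with $J_1=\emptyset$ and $J_2=T$. A \emph{pattern} is an element of $\{0,1\}^k$. The pattern $s^t$ of a type $t$ has $s^t_i=1$ if, and only if, $t\in J_i$. These \emph{typed} patterns are distinct, and they all begin with $01$. In particular, no pattern $1^j0^{k-j}$ is typed. Fix an integer $\mu\geq\max(\mu_0,16^{k+1})$, and let
\[
 \nu_i\ =\ \mu^{i+1},\qquad \omega_i\ =\ \mu^{-i(2i+1)}\qquad(i\in[k])\,.
\]
We define two vertex-weighted graphs with loops, $B$ and $A$.
\begin{enumerate}
\item[(a)] A vertex of $B$ is a triple $(s,C_0,C_1)$, where $s$ is a pattern and $C_0,C_1\subseteq[k]$. Its weight is $(\mu-1)^{|C_0|}\prod_i\omega_i^{s_i}\prod_{i\in C_1}(\nu_i-1)$. It \emph{claims} that every neighbour has $s_i=0$ for all $i\in C_0$, and $s_i=1$ for all $i\in C_1$. Two vertices, not necessarily distinct, are adjacent if each satisfies the claims of the other.
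\item[(b)] The graph $A$ has the same vertices as $B$ for patterns that are not typed. For the pattern $s^t$, it has the vertices $(s^t,C_0,C_1,a)$ such that $a\in\Lambda_t$ and $J_i\notin\J_t$ for all $i\in C_0$. Their weights are as in $B$, multiplied by $\lambda_t$. Adjacency is as in $B$, with two further conditions. If both patterns are typed, the labels must satisfy the relation of the scheme. If exactly one is typed, the other must be $0^k$.
\end{enumerate}
Let $H$ be obtained from the disjoint union of $A$ and $B$ by deleting isolated vertices and applying Lemma~\ref{lem:weights}.

Let $G$ be a connected graph with at least one edge. Up to a known factor, the number of $H$-colourings of $G$ is $Z_A+Z_B$, where $Z_A$ and $Z_B$ are the total weights of the homomorphisms to $A$ and $B$. For an assignment $s$ of patterns to the vertices of $G$, let $Z_A(s)$ and $Z_B(s)$ be the contributions with these patterns. Summing over the claims gives
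\begin{equation}\label{eq:ZB}
 Z_B(s)\ =\ \prod_{i\in[k]}\ \prod_{v}\ \omega_i^{s_i(v)}\,\chi_i(v)\,.
\end{equation}
Here the \emph{bonus} $\chi_i(v)$ is $\mu$ if all neighbours of $v$ have $s_i=0$, is $\nu_i$ if they all have $s_i=1$, and is $1$ otherwise. Let $G_s$ be the typed graph induced by the vertices with typed patterns.

\begin{obs}\label{obs:ratio}
If some vertex of $G_s$ has a neighbour outside $G_s$ with a nonzero pattern, then $Z_A(s)=0$. Otherwise $Z_A(s)=\rho_\mu(G_s)\,Z_B(s)$.
\end{obs}

Indeed, the labels and the weights $\lambda_t$ contribute $W(G_s)$. The claims omitted from $A$ are available in $B$ exactly for the unmet requirements of $G_s$, and each of these contributes a factor $\mu$ to $Z_B(s)$.

\begin{lem}\label{lem:bis}
$H$ has no trivial component, and $\nhom(H)\apequ\nbis$.
\end{lem}
\begin{proof}
In each of $A$ and $B$, the vertex $o=(0^k,\emptyset,\emptyset)$ has a loop and is adjacent to every vertex that makes no claims. Any vertex that is not isolated has a neighbour that makes no claims, since we can erase the claims of a neighbour. So $H$ has two components, each with a loop. Neither is complete, because $(0^k,\emptyset,\{1\})$ is adjacent to $(1^k,\emptyset,\emptyset)$ but not to $o$. By \cite[Theorem~1]{GGJ}, $\nbis\apred\nhom(H)$ for every graph $H$ with no trivial component.

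For the converse, it suffices to consider connected $G$ with at least one edge. Represent a homomorphism to $B$ by Boolean variables for the statements $s_i(v)=1$, $i\in C_1(v)$ and $i\notin C_0(v)$. The constraints are implications between these variables, and the weight is a product of positive rational weights on single variables. After scaling, these weights are integers. A weight $q$ on the value $1$ of a variable $y$ is simulated by a chain $y_1\to\cdots\to y_{q-1}\to y$ of new variables, and dually for the value $0$. Counting the solutions of a system of implications and constants is AP-reducible to \nbis\ \cite[Theorem~3]{DGJ10}, and this problem is self-reducible. So an oracle for \nbis\ allows us to approximate $Z_B$. By~\cite{JVV}, it also allows us to sample $s$ with probability $Z_B(s)/Z_B$, up to total variation distance $\epsilon$. For this distribution,
\[
 Z_A+Z_B\ =\ Z_B\,\big(1+\mathbb E\,[\,Z_A(s)/Z_B(s)\,]\big)\,.
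\]
By Observation~\ref{obs:ratio} and Theorem~\ref{thm:scheme}, the ratio $Z_A(s)/Z_B(s)$ lies in $[0,1]$, and can be estimated with additive error $\epsilon$ in polynomial time. Averaging over $O(1/\epsilon^2)$ samples gives $Z_A+Z_B$ with relative error $O(\epsilon)$.
\end{proof}

It remains to force the types. As in~\cite{GKP}, we use the dominant phases of complete bipartite graphs.

\begin{lem}\label{lem:force}
Given a nonempty typed graph $G$, we can construct in polynomial time a connected graph $\widehat G$ and an assignment $s^*$ of patterns to it, with the following properties. We have $\widehat G_{s^*}=G$, every neighbour of $G$ outside $G$ has pattern $0^k$, and $Z_B(s^*)\geq0.99\,Z_B$.
\end{lem}
\begin{proof}
Let $G$ have $n$ vertices. Let $D$ be a large constant multiple of $n$, and then let $M$ be a large constant multiple of $nD$. The constants depend only on the scheme and $\mu$, and are chosen so that all the sizes below are integers.

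For $0\leq j\leq k$, add a complete bipartite graph with sides $Q_j$ and $R_j$, where $|Q_j|=M/(2j+2)$ and $|R_j|=M$. Let $s^*$ be $1^j0^{k-j}$ on $Q_j$, be $0^k$ on $R_j$, and give each vertex of $G$ the pattern of its type.

Join each vertex $v$ of $G$ to $D$ vertices of $R_0\cup\cdots\cup R_k$, its \emph{connectors}, using no connector twice. We choose them as follows. Let $\theta_i=(i+1)/(i+2)$ and $\eta=1/(3(k+3)^2)$. For $i\in[k]$, the number of connectors of $v$ in $R_0\cup\cdots\cup R_{i-1}$ is
\[
 P_i\ =\ \begin{cases}(\theta_i-\eta)D,&\text{if }s^*_i(v)=1;\\ (\theta_i+\eta)D,&\text{if }s^*_i(v)=0.\end{cases}
\]
Since $0<P_1<\cdots<P_k<D$, this is possible, and $v$ has a connector in every $R_j$. The resulting graph $\widehat G$ is therefore connected.

Choose $s$ with probability proportional to~\eqref{eq:ZB}, and fix $i\in[k]$. We bound the probability that $s_i$ is wrong on each $R_j$, on each $Q_j$, and at each vertex of $G$. In each case we condition on all the other bits. Note that $\mu^{1/(2k+2)}\geq4$.

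The bits on $R_j$ affect their own weights and the bonuses on $Q_j$ and on $G$. The bonuses on $G$ contribute a factor between $1$ and $\nu_k^n$. Apart from this, the all-zero assignment has weight $\mu^{|Q_j|}\geq4^M$. The all-one assignment has weight $\omega_i^M\nu_i^{|Q_j|}\leq1$, and the others have total weight at most $2^M$.

The bits on $Q_j$ affect their own weights and the bonuses on $R_j$. Ignoring the edges from the connectors to $G$ changes these bonuses by a factor of at most $\nu_k^{nD}$. The all-zero and all-one assignments then have weights
\[
 \mu^M\qquad\text{and}\qquad
 \omega_i^{|Q_j|}\nu_i^M\ =\ \mu^M\cdot\mu^{\,iM\left(1-\frac{2i+1}{2j+2}\right)},
\]
and the others have total weight at most $2^M$. The last factor in the display is at least $4^M$ if $i\leq j$, and at most $4^{-M}$ if $i>j$. Thus, on each $R_j$ and each $Q_j$, the probability that $s_i\neq s^*_i$ is at most $2^{1-M}\nu_k^{O(nD)}$.

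Now suppose that $s_i=s^*_i$ on every $Q_j$, and let $v$ be a vertex of $G$. The bit $s_i(v)$ affects its own weight, at most $n$ bonuses in $G$, and the bonuses of its connectors. A connector in $R_j$ with $j\geq i$ has bonus $\nu_i$ if $s_i(v)=1$, and $1$ otherwise. A connector in $R_j$ with $j<i$ has bonus $\mu$ if $s_i(v)=0$, and $1$ otherwise. So the logarithm to base $\mu$ of the odds that $s_i(v)=1$ is
\[
 (i+1)(D-P_i)-P_i+O(n)\ =\ (i+2)(\theta_iD-P_i)+O(n)\,.
\]
Hence $s_i(v)\neq s^*_i(v)$ with probability at most $\mu^{-\eta D+O(n)}$. A union bound gives $\Pr[s\neq s^*]\leq0.01$ when the constants are large enough.
\end{proof}

\begin{thm}\label{thm:graph}
For every total unique search problem $\Pi$, there is an undirected, unweighted graph $H$ with no trivial component such that $\nhom(H)\apequ\nbis$ and $\Pi$ reduces to sampling $H$-colourings.
\end{thm}
\begin{proof}
The equivalence is Lemma~\ref{lem:bis}. Given $x$, apply Lemma~\ref{lem:force} to $G_x$. Since $\rho_\mu(G_x)=1$, Observation~\ref{obs:ratio} gives $Z_A(s^*)=Z_B(s^*)\geq0.99\,Z_B$. Also $Z_A\leq Z_B$, by Observation~\ref{obs:ratio} and Theorem~\ref{thm:scheme}(a). So, by Lemma~\ref{lem:weights}, a uniformly random $H$-colouring of $\widehat G_x$ lies in $A$ and has patterns $s^*$ with probability at least $0.49$. A sampler returns such a colouring with probability at least $0.24$. This colouring contains a labelling of $G_x$, and hence gives $w(x)$. A constant number of repetitions completes the reduction.
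\end{proof}

\begin{cor}\label{cor:graph}
Suppose that, for every graph $H$ with no trivial component, sampling $H$-colourings reduces in randomised polynomial time to approximating $\nhom(H)$. Then every total unique search problem, including factoring, reduces in randomised polynomial time to approximating \nbis.
\end{cor}

\begin{rem}\label{rem:necessary}
A separation for these graphs cannot avoid assuming that \nbis\ is limited in power. If $\nsat\apred\nbis$ then, by~\cite{GGJ}, approximating $\nhom(H)$ is $\mathsf{NP}$-hard for every $H$ with no trivial component. An $\mathsf{NP}$ oracle suffices for sampling~\cite{JVV}, so sampling would then reduce to counting. Our hypothesis is stronger than $\nsat\not\apred\nbis$, and we do not know whether that weaker hypothesis suffices. Corollary~\ref{cor:csp} needs no assumption about \nbis.
\end{rem}

\begin{rem}
The graph $H$ of Theorem~\ref{thm:graph} has loops and two components, and it is very large. We have not determined whether it can be made connected or loopless.
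\end{rem}

\end{document}
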